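\documentclass[12pt]{amsart}
\usepackage{amssymb,times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{q}[thm]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bdry}{\partial}
\newcommand{\s}{\vskip.1in}
\newcommand{\n}{\noindent}
\newcommand{\be}{\begin{enumerate}}
\newcommand{\ee}{\end{enumerate}}
\numberwithin{equation}{subsection}

\begin{document}

\title{Right-veering diffeomorphisms and smooth taut foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Honda, Kazez and Mati\'c proved that an open book with connected binding, whose monodromy is pseudo-Anosov with fractional Dehn twist coefficient $c\geq 1$, supports a perturbation of a taut foliation. For pages of genus at least two, we show that the foliation can be taken to be $C^\infty$ and that the contact structure is a linear deformation of it. We prove the same for every monodromy with $c>1$, whatever its Nielsen-Thurston type. Along the way we obtain a smooth version of Roberts' theorem on boundary slopes. Finally, we show in every genus at least two that, for general monodromy, $c>1$ cannot be weakened to $c\geq 1$.
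\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the relation between open books and taut foliations which was found by Honda, Kazez and Mati\'c in \cite{HKM2}.

Let $S$ be a compact oriented surface with connected nonempty boundary, and let $Aut(S,\bdry S)$ be its mapping class group relative to the boundary. Write $R_\gamma$ for the positive Dehn twist about $\gamma$. For $h\in Aut(S,\bdry S)$, let $c(h)$ be the fractional Dehn twist coefficient, $M_h$ the closed $3$-manifold with open book $(S,h)$, and $\xi_h$ the supported contact structure. Theorem~1.2 of \cite{HKM2} says that if $h$ is pseudo-Anosov and $c(h)\geq 1$, then $\xi_h$ is isotopic to a perturbation of a taut foliation. It follows that $\xi_h$ is weakly fillable and universally tight.

The foliations in that theorem are those of Roberts \cite{Ro1,Ro2}. They are built from branched surfaces, and the construction does not make them $C^2$, which is the regularity assumed by Eliashberg and Thurston \cite{ET}. Kazez and Roberts \cite{KR2,KR3} and Bowden \cite{Bo} dealt with this by extending the $C^0$-approximation theorem to foliations of low regularity. To our knowledge it has remained unknown whether $M_h$ carries a smooth taut foliation in general, and whether $\xi_h$ is a deformation of one.

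Other work has concerned the hypotheses. Hedden and Mark \cite{HM} used the theorem of \cite{HKM2} to bound $c(h)$ in terms of Floer homology. Colin and Honda \cite{CH} proved tightness for many pseudo-Anosov maps with $c(h)<1$, and Zung \cite{Zu} constructed taut foliations when the invariant foliations of $h$ are orientable. Baldwin and Etnyre \cite{BE} showed that no bound on the twist coefficients suffices when $\bdry S$ is disconnected.

Our main theorem strengthens the conclusion of \cite[Theorem~1.2]{HKM2} and weakens its hypothesis. We say that $k\in Aut(S,\bdry S)$ {\em moves some arc to the right} if $k^{-1}$ is not right-veering.

\begin{thm}\label{main}
Let $S$ have genus at least two and connected boundary, and let $h\in Aut(S,\bdry S)$. Suppose that $R_{\bdry S}^{-1}h$ moves some arc to the right. This holds whenever $c(h)>1$, and also when $h$ is pseudo-Anosov and $c(h)=1$. Then $M_h$ carries a cooriented taut foliation $\F$ of class $C^\infty$, transverse to the binding, with the following properties:
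\be
\item Every positive contact structure which is sufficiently $C^0$-close to $T\F$ is isotopic to $\xi_h$.
\item There are smooth $1$-forms $\alpha,\beta$ with $T\F=\ker\alpha$, such that $\ker(\alpha+\varepsilon\beta)$ is a contact structure isotopic to $\xi_h$ for all small $\varepsilon>0$.
\ee
Moreover $\xi_h$ is universally tight, and its lift to every finite cover of $M_h$ is strongly fillable.
\end{thm}

The foliation comes from a smooth version of Roberts' theorem, valid for all Nielsen-Thurston types. Let $N_k=(S\times[0,1])/(y,1)\sim(k(y),0)$. On $\bdry N_k$ let $\lambda=\bdry S\times\{0\}$ and $\mu=\{pt\}\times[0,1]$. Filling $N_k$ along $\mu-j\lambda$, $j\in\Z$, gives the open book $(S,R_{\bdry S}^{j}k)$.

\begin{thm}\label{slopes}
Let $S$ have genus at least two and connected boundary, and suppose $k\in Aut(S,\bdry S)$ moves some arc to the right. For every real $s>0$, $N_k$ carries a $C^\infty$ foliation which is transverse to a suspension flow, is a product near $\bdry N_k$, and meets $\bdry N_k$ in a linear foliation with direction $\mu-s\lambda$. Every leaf meets $\bdry N_k$.
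\end{thm}

Theorem~\ref{slopes} is proved in Section~\ref{construction}. We follow Roberts in modifying the fibration along vertical disks which lie over a sequence of successively disjoint arcs. The arcs are found in Section~\ref{chains}, without the help of an invariant lamination. In place of a branched surface we shear along the disks by explicit maps. There is a piecewise linear choice for which the boundary holonomy is exactly a translation. Smoothing it creates errors in finitely many short intervals, and we cancel these with commutators carried by handles in the leaves. The use of such handles to alter boundary holonomy is taken from Gabai \cite{Ga}.

In Section~\ref{fillability} we deduce Theorem~\ref{main}, and show that its threshold is optimal for general monodromy, even for the conclusion of weak fillability:

\begin{thm}\label{sharp}
For every $S$ of genus at least two with connected boundary, there is an $h\in Aut(S,\bdry S)$ with $c(h)=1$ such that $\xi_h$ is not weakly fillable. In particular $\xi_h$ is not a perturbation of a taut foliation.
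\end{thm}

The smoothing needs a spare handle, so our results do not cover the punctured torus. Nor do we claim that the threshold is optimal among pseudo-Anosov maps.

\section{Chains of arcs}\label{chains}

In this section we join an arc to any arc on its right through a sequence of arcs, keeping control of both endpoints.

\subsection{Preliminaries}

Give the interior of $S$ a complete hyperbolic metric of finite area, and identify $S$ with the complement of a small cusp neighborhood. Fix a lift $\infty$ of the cusp to the circle at infinity. Identify the rest of that circle with $\R$, so that the peripheral subgroup is generated by $x\mapsto x+1$, and larger numbers lie to the right as seen from the cusp. Then $x$ modulo $1$ is a coordinate on $\bdry S$ compatible with the boundary orientation.

The group $Aut(S,\bdry S)$ acts on $\R$ by increasing homeomorphisms which commute with $x\mapsto x+1$. We have $R_{\bdry S}(x)=x+1$, and $c(h)$ is the translation number of $h$; see \cite{HKM1,IK}.

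Call $x\in\R$ a {\em ray} if the geodesic from $\infty$ to $x$ projects to a simple arc which returns to the cusp. Denote this oriented arc by $a(x)$. The {\em partner} of $x$ is the ray $\bar x\in(x,x+1)$ for which $a(\bar x)$ is $a(x)$ reversed. Thus the partner of $\bar x$ is $x+1$. Mapping classes preserve rays, partners and disjointness of arcs. A mapping class $k$ moves some arc to the right exactly when $k(x)>x$ for some ray $x$.

\begin{lemma}\label{moves}
If $c(k)>0$, or if $k$ is pseudo-Anosov and $c(k)=0$, then $k$ moves some arc to the right.
\end{lemma}

\begin{proof}
If $k(x)\leq x$ for some $x$, then the translation number of $k$ is at most $0$. This gives the first case. In the second case $k^{-1}$ is not right-veering by \cite[Proposition~3.1]{HKM1}.
\end{proof}

We will use the following observation twice. Suppose two disjoint arcs have ends which are adjacent on $\bdry S$. These ends span a corner of an ideal triangle. The third side of the triangle runs along one arc, across the corner, and back along the other. It is a simple arc disjoint from both. It is also distinct from both, because a triangle with two sides identified would enclose a second cusp.

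\subsection{Steps}

A pair of rays $(x,y)$ is a {\em step} if $a(x)$ and $a(y)$ are disjoint and one of the following holds:
\begin{align*}
&x<y<\bar x<\bar y<x+1 &&\mbox{(a {\em linked} step)},\\
&x<y<\bar y<\bar x<x+1 &&\mbox{(a {\em nested} step)}.
\end{align*}
A {\em chain} is a sequence of rays in which each consecutive pair is a step.

\begin{lemma}\label{chain}
If $x<y$ are rays, there is a chain from $x$ to $y$.
\end{lemma}

\begin{proof}
{\bf Case 1.} Suppose $y=\bar x$.

If $a(x)$ is nonseparating, some arc disjoint from it joins its two sides. This gives a ray $z$ with $x<z<\bar x<\bar z<x+1$, and both $(x,z)$ and $(z,\bar x)$ are linked steps.

If $a(x)$ separates, the side containing the boundary interval $(x,\bar x)$ has positive genus. It contains a nonseparating arc $a(z)$ with $x<z<\bar z<\bar x$. Then $(x,z)$ and $(\bar z,\bar x)$ are nested steps, and we have just joined $z$ to $\bar z$.

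\s\n{\bf Case 2.} Suppose $a(x)$ and $a(y)$ do not cross.

By Case 1 we may replace $x$ by its partner as long as that partner is at most $y$. So either we reach $y$, or we may assume $x<y<\bar x$. If $\bar y<x+1$, then $(x,y)$ is a step. Otherwise $y'=\bar y-1$ lies in $(x,y)$ and has partner $y$. Then $(x,y')$ is a step, and Case 1 joins $y'$ to $y$.

\s\n{\bf Case 3.} Suppose $a(x)$ and $a(y)$ cross.

We induct on the number of crossings, using the surgery from the proof of \cite[Lemma~5.2]{HKM1}. Follow the geodesic from $\infty$ to $y$ until it first meets a lift of $a(x)$. Let $z<z'$ be the endpoints of this lift, so that $z<y<z'$. The geodesic from $\infty$ to $x$ is another lift of the simple arc $a(x)$. The two lifts are disjoint, so $x\leq z$.

The geodesic from $\infty$ to $z$ projects to an arc homotopic to an initial segment of $a(y)$, with interior disjoint from $a(x)$, followed by one half of $a(x)$. Hence $z$ is a ray, $a(z)$ does not cross $a(x)$, and $a(z)$ crosses $a(y)$ fewer times than $a(x)$ does. In particular $x<z<y$. Case 2 joins $x$ to $z$, and induction joins $z$ to $y$.
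\end{proof}

\begin{prop}\label{linked}
Let $x<y$ be rays. For every sufficiently large $m$ there is a chain from $x$ to $y$ with exactly $m$ linked steps.
\end{prop}

\begin{proof}
We first show that a nested step $(v,w)$ can be replaced by a chain containing a linked step. The third side of the triangle at the corner $(\bar w,\bar v)$ has both of its ends in $(v,w)$. So there is a ray $z$ with $v<z<\bar z<w$. Use Lemma~\ref{chain} to join $v$ to $z$, then to $\bar z$, then to $w$. Along the middle chain the partner increases from $\bar z$ to $z+1$. Partners decrease along nested steps, so this chain contains a linked step.

Next let $(v,w)$ be a linked step. The third side of the triangle at the corner $(\bar w,v+1)$ gives a ray $z$ with
$$v<z<w<\bar v<\bar z<\bar w<v+1.$$
Both $(v,z)$ and $(z,w)$ are linked steps. Inserting $z$ raises the number of linked steps by exactly one.
\end{proof}

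\section{Construction of the foliations}\label{construction}

In this section we prove Theorem~\ref{slopes}. Fix $k$ and $s$ as in that theorem, and a ray $x_0$ with $k(x_0)>x_0$. By Proposition~\ref{linked}, choose a chain $x_0<\dots<x_n=k(x_0)$ with $m$ linked steps, where
$$\ell\stackrel{def}=m/s\geq 7.$$

\subsection{Walls}\label{walls}

Freely isotop $k$ to a diffeomorphism $\varphi$ which takes $a(x_0)$ to $a(x_n)$ and is a product near $\bdry S$. Lifting the isotopy gives a lift $\widetilde\varphi:\R\to\R$ of $\varphi|_{\bdry S}$ with $\widetilde\varphi(x_0)=x_n$. For $0\leq i<n$ put $a_i=a(x_i)$, $p_i=x_i$ and $q_i=\bar x_i$. Extend to all $i\in\Z$ by
$$a_{i+n}=\varphi(a_i),\qquad p_{i+n}=\widetilde\varphi(p_i),\qquad q_{i+n}=\widetilde\varphi(q_i).$$
Consecutive arcs are disjoint, and their lifted endpoints are ordered as in a linked or a nested step. In either case
\begin{equation}\label{order}
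p_i<p_{i+1}<\min(q_i,q_{i+1}),\qquad \max(q_i,q_{i+1})<p_i+1.
\end{equation}
Cut the sequence $(a_i)$ at its linked steps, and call the resulting finite pieces {\em runs}. Number the runs consecutively by $j\in\Z$. Then $\varphi$ takes run $j$ to run $j+m$.

If $t$ is the coordinate on $[0,1]$, we use the {\em level} $u=-mt$ instead. Thus
$$N_k\cong(S\times\R)/\big((y,u)\sim(\varphi(y),u+m)\big),$$
and $X=-\bdry/\bdry u$ directs a suspension flow. The plane with coordinates $(x,u)$ covers $\bdry N_k$. The deck transformation $(x,u)\mapsto(x+1,u)$ represents $\lambda$, and $(x,u)\mapsto(\widetilde\varphi(x),u+m)$ represents $-\mu$.

Let $a$ be an oriented arc, and let $g$ be a diffeomorphism of $\R$ supported in a compact interval $J$. Take a thin band $a\times[0,1]$ about $a$, with second coordinate $\sigma$ increasing to the right. Fix a smooth function $\chi:[0,1]\to[0,1]$ which is $0$ near $0$ and $1$ near $1$. Over the band, replace the horizontal foliation of $S\times\R$ by the graphs
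$$u=(1-\chi(\sigma))\,v+\chi(\sigma)\,g(v),\qquad v\in\R.$$
We call this {\em inserting a wall} over $a$, with {\em shear} $g$ and {\em support} $J$. The new foliation is smooth, transverse to $X$, and a product near the boundary. A leaf which travels along $\bdry S$ in the positive direction has its level changed by $g$ at the initial point of $a$, and by $g^{-1}$ at the terminal point. A locally finite family of walls can be inserted at once, provided any two have disjoint bands or disjoint supports.

The next lemma lets us treat a whole run as one wall.

\begin{lemma}\label{fragment}
Let $g$ be a diffeomorphism of $\R$ supported in $[e_0,e_r']$, and suppose $g(v)\geq v$ on an open subinterval $I$. Let $e_1<e_1'<e_2<\dots<e_{r-1}<e_{r-1}'$ be points of $I$. Then $g=g_r\circ\dots\circ g_1$, where $g_i$ is supported in $[e_{i-1},e_i']$.
\end{lemma}

\begin{proof}
Suppose $r\geq2$. Since $g^{-1}(e_1)<e_1'$, there is a diffeomorphism $g_1$ which equals $g$ on $(-\infty,g^{-1}(e_1)]$ and the identity on $[e_1',\infty)$. Then $g\circ g_1^{-1}$ is supported in $[e_1,e_r']$ and equals $g$ on $[e_1',\infty)$. Now use induction.
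\end{proof}

Let $f$ be a diffeomorphism supported in $[\eta,2-\eta]$, for some small $\eta>0$, with $f(v)\geq v$ on $(1-\eta,1+\eta)$. Put
$$f_j(v)=f(v-j)+j.$$
Apply Lemma~\ref{fragment} to $f_j$, with $I=(j+1-\eta,j+1+\eta)$ and $r$ the length of run $j$. Insert walls over the arcs of run $j$, in order, with the factors as shears. Make all choices periodically. Two supports meet exactly when their arcs are consecutive, and consecutive arcs are disjoint. We therefore obtain a smooth foliation $\F_f$ of $N_k$.

\subsection{The boundary holonomy}

The wall over $a_i$, with support $J_i$, meets the $(x,u)$-plane in thin neighborhoods of the {\em initial mark} $\{p_i\}\times J_i$, the {\em terminal mark} $\{q_i\}\times J_i$, and their translates by $\Z$ in the $x$-direction. At each level one wall or two consecutive walls are present. By \eqref{order} there are graphs $A$ and $B$ over the $u$-axis, disjoint from all marks and invariant under the deck transformation $-\mu$, with the following property. The marks between $A$ and $B$ are exactly the $\{p_i\}\times J_i$, and those between $B$ and $A+(1,0)$ are exactly the $\{q_i\}\times J_i$. We parametrize these transversals by $u$.

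Consider the infinite compositions
$$P=\cdots\circ f_1\circ f_0\circ f_{-1}\circ\cdots,\qquad
Q=\cdots\circ f_1^{-1}\circ f_0^{-1}\circ f_{-1}^{-1}\circ\cdots.$$
Call $f$ {\em admissible} if the partial compositions of $P$ and $Q$ move points by a uniformly bounded distance. In that case only finitely many factors act on any compact set, so $P$ and $Q$ are diffeomorphisms commuting with integer translations.

\begin{lemma}\label{return}
If $f$ is admissible, the holonomy of $\F_f$ from $A$ to $A+(1,0)$ is $Q\circ P$.
\end{lemma}

\begin{proof}
First discard the runs with $|j|>j_0$. A leaf crosses marks in the order of their $x$-coordinates. The $p_i$ increase, so between $A$ and $B$ the shears are applied in their natural order. This gives the truncation of $P$.

Between $B$ and $A+(1,0)$ the inverse shears are applied. Those of nonconsecutive arcs commute, so only the order of $q_i$ and $q_{i+1}$ matters. Inside a run the steps are nested and $q_{i+1}<q_i$. Hence a run with $f_j=g_r\circ\dots\circ g_1$ contributes $g_1^{-1}\circ\dots\circ g_r^{-1}=f_j^{-1}$. Between runs the step is linked and $q_i<q_{i+1}$, so run $j$ acts before run $j+1$. This gives the truncation of $Q$.

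By admissibility, a given leaf stays in a range of levels which is bounded independently of $j_0$. For large $j_0$ it is therefore unaffected by the discarded runs.
\end{proof}

The curve $A$ projects to a closed transversal in the class $-\mu$. If the holonomy from $A$ to $A+(1,0)$ is $v\mapsto v+\ell$, then the boundary foliation is linear in suitable smooth coordinates, with direction $\lambda-(\ell/m)\mu$. This is parallel to $\mu-s\lambda$. Our task is to realize this translation.

\subsection{A piecewise linear model}

Since $\ell\geq7$, there is a unique $K>8$ with
$$K-2+1/K=\ell.$$
Put $d=1-1/K$. Define a homeomorphism $F$, supported in $[0,2]$, by
$$F(v)=\begin{cases} Kv, & 0\leq v\leq 1/K,\\ v+d, & 1/K\leq v\leq 1,\\ 2-(2-v)/K, & 1\leq v\leq 2.\end{cases}$$
Let $F_j$, $P_F$ and $Q_F$ be defined from $F$ by the same formulas as above.

\begin{lemma}\label{model}
We have $P_F(v)=v+K-1$ and $Q_F(v)=v-d$. Hence $Q_F\circ P_F$ is translation by $\ell$. For $v\in[0,1]$ and $0\leq j\leq\lfloor K-1+v\rfloor$,
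\begin{equation}\label{levels}
F_{j-1}\circ F_{j-2}\circ\cdots(v)=j+w_j(v),\qquad w_j(v)=\frac{K-1+v-j}{K}.
\end{equation}
The computation of $Q_F\circ P_F(v)$ meets a breakpoint of one of its factors only if $v$ lies in
$$Z=\Z\cup(\Z-K)\cup(\Z-\ell).$$
\end{lemma}

\begin{proof}
Everything commutes with integer translations, so let $v\in[0,1]$.

The factors $F_j$ with $j\leq-2$ fix $v$, and $F_{-1}(v)=d+v/K=w_0$. As long as $w_j\geq1/K$, we have
$$F_j(j+w_j)=j+w_j+d=(j+1)+w_{j+1}.$$
This proves \eqref{levels}. For $j=\lfloor K-1+v\rfloor$ we have $0\leq w_j<1/K$, so
$$F_j(j+w_j)=j+Kw_j=v+K-1.$$
This point is less than $j+1$, and all later factors fix it. A breakpoint is met only if $v$ or $v+K-1$ is an integer.

Next, $Q_F^{-1}(v)=F_{-1}(F_0(v))$. If $v\leq1/K$, this is $F_{-1}(Kv)=d+v$. If $v\geq1/K$, then $F_0(v)=v+d\geq1$, which $F_{-1}$ fixes. A breakpoint is met only if $v$ or $v+d$ is an integer. These conditions, pulled back to the starting level of $Q_F\circ P_F$, give the set $Z$.
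\end{proof}

The map $F$ cannot be used as a shear. It is not smooth, and the supports of $F_{j-1}$ and $F_{j+1}$ touch, although the corresponding arcs may cross.

\subsection{Smoothing}

We use the following fact: every compactly supported $C^\infty$ diffeomorphism of an open interval is a product of two commutators of such diffeomorphisms \cite{BIP,Ts}.

\begin{proof}[Proof of Theorem~\ref{slopes}]
The set $Z$ has at most three points in $[0,1)$. For each such point $v$, the numbers $w_1(v),\dots,w_6(v)$ are distinct and lie in $(0,1)$, because $K>8$. We can therefore choose two indices $j_1(v)<j_2(v)$ in $\{1,\dots,6\}$ for each $v$, so that all the chosen numbers $w_{j_i(v)}(v)$ are distinct. About the level $j_i(v)+w_{j_i(v)}(v)$ choose a short closed interval $W_i(v)$, so that these intervals avoid $\Z$ and are pairwise disjoint modulo $1$. Choose a closed interval $U(v)$ about $v$ so short that
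$$F_{j_i(v)-1}\circ F_{j_i(v)-2}\circ\cdots\ \mbox{ maps $U(v)$ into the interior of $W_i(v)$,}\qquad i=1,2.$$
Extend these choices to all $v\in Z$ by integer translation. We may assume the $U(v)$ are pairwise disjoint.

Let $f$ be a smooth diffeomorphism which equals $F$ outside the $\epsilon$-neighborhood of $\{0,1/K,1,2\}$, and is supported in $[\eta,2-\eta]$ for some $0<\eta<\epsilon$. Then $f\to F$ uniformly as $\epsilon\to0$. By Lemma~\ref{model} and compactness, the following hold for small $\epsilon$:
\be
\item[(i)] $f$ is admissible, and $f(v)>v$ on $(1-\eta,1+\eta)$.
\item[(ii)] $H=Q\circ P$ equals translation by $\ell$ outside a closed subset of the union of the interiors of the $U(v)$.
\item[(iii)] $P_i=f_{j_i(v)-1}\circ f_{j_i(v)-2}\circ\cdots$ maps $U(v)$ into $W_i(v)$.
\item[(iv)] Each $W_i(v)$ is at distance greater than $\eta$ from $\Z$.
\ee
For (i), note that for $F$ the partial compositions carry $[0,1]$ strictly below the supports of all later factors after a fixed number of steps, and this persists for $f$. For (ii), note that a point at a definite distance from $Z$ stays at a definite distance from all breakpoints.

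By (ii), the diffeomorphism $u\mapsto H^{-1}(u+\ell)$ is supported in the interiors of the $U(v)$. Write its restriction to $U(v)$ as $c_2\circ c_1$, where $c_1,c_2$ are commutators of diffeomorphisms supported in $U(v)$.

Fix $v$ and $i$, and let $j=j_i(v)$. By (iv), exactly two walls are present at the levels in $W_i(v)$. They lie over the last arc $a'$ of run $j-1$ and the first arc $a''$ of run $j$. These arcs form a linked step. Hence $S$ cut along $a'\cup a''$ is connected, has one boundary component, and has genus one less than that of $S$. This genus is positive. So there are disjoint arcs $b,b'$ in $S-(a'\cup a'')$ whose four endpoints alternate and all lie in the boundary interval between the initial points of $a'$ and $a''$.

Insert walls over $b$ and $b'$ with shears $g,g'$ supported in $P_i(U(v))$. A leaf which crosses that boundary interval has its level changed by
$$g'^{-1}\circ g^{-1}\circ g'\circ g.$$
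Choose $g,g'$ so that this commutator is $P_i\circ c_i\circ P_i^{-1}$.

Do this for all $v$ and $i$, periodically with respect to $\varphi$. The $W_i(v)$ are disjoint, so the new walls can all be inserted at once. A leaf starting on $A$ is affected by the pair of walls belonging to $(v,i)$ only if it starts in $U(v)$. The new holonomy from $A$ to $A+(1,0)$ is therefore $H\circ c_2\circ c_1$ on $U(v)$, and $H$ outside the $U(v)$. It is translation by $\ell$ everywhere, as required.

The resulting foliation of $N_k$ is smooth, transverse to $X$, and a product near the boundary. Finally, every leaf contains, at some level, a component of the complement in $S$ of the bands present at that level. Each such component meets $\bdry S$.
\end{proof}

In particular we recover the intervals of slopes in \cite{Ro2}, with smooth foliations:

\begin{cor}
Let $S$ have genus at least two and connected boundary, let $k\in Aut(S,\bdry S)$ be arbitrary, and put $c=c(k)$. The conclusion of Theorem~\ref{slopes} holds for every real $s$ outside the interval $[-\lfloor c\rfloor-1,\,1-\lceil c\rceil]$. If $k$ is pseudo-Anosov and $c\in\Z$, it holds for every $s\neq-c$.
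\end{cor}

\begin{proof}
By Lemma~\ref{moves}, $R_{\bdry S}^{-j}k$ moves some arc to the right for every integer $j<c$, and also for $j=c$ in the pseudo-Anosov case. Theorem~\ref{slopes}, applied to this map, gives all $s>-j$. Reversing the orientation of $S$ gives the remaining values.
\end{proof}

\section{Perturbations and symplectic fillability}\label{fillability}

\subsection{The contact structure}

In this subsection we prove Theorem~\ref{main}. We use the following results.

\s\n(a) \cite{ET} A cooriented $C^2$ foliation of a closed oriented $3$-manifold, other than the foliation of $S^2\times S^1$ by spheres, can be $C^0$-approximated by positive and by negative contact structures. If the foliation is taut, all sufficiently close contact structures are universally tight.

\s\n(b) \cite[Theorem~2.1.2]{ET} A cooriented $C^2$ foliation $\ker\alpha$ which has nontrivial holonomy and no closed leaves can be linearly deformed into a positive contact structure. That is, there is a $1$-form $\beta$ with $\alpha\wedge d\beta+\beta\wedge d\alpha>0$.

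\s\n(c) A weak filling whose form is exact near the boundary can be made strong \cite[Proposition~4.1]{El}. Every contact $3$-manifold has a concave filling \cite{EH}. A strongly fillable contact structure has zero Giroux torsion \cite{Gay}.

\s\n(d) \cite{EV} Let $\xi$ be tight with zero Giroux torsion. If the binding of an open book with page $\Sigma$ is a positive transverse knot with self-linking number $-\chi(\Sigma)$, then $\xi$ is isotopic to the contact structure supported by that open book.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $k=R_{\bdry S}^{-1}h$. Since $c(k)=c(h)-1$, Lemma~\ref{moves} shows that the hypothesis holds in the two cases listed in the theorem.

Apply Theorem~\ref{slopes} with $s=1$. The boundary leaves are circles in the class $\mu-\lambda$, which are the meridians of the solid torus $V=M_h-N_k$. Extend by meridian disks to a smooth foliation $\F$ of $M_h$, cooriented by $X$ on $N_k$. The binding $L$ is the core of $V$, and it is homologous to $\lambda$ in $V$. In the $(x,u)$-plane the leaves gain level as $x$ increases, so $\lambda$ crosses them in the direction of decreasing $u$, which is the direction of $X$. Hence $L$ is positively transverse to $\F$. Every leaf contains a meridian disk and so meets $L$. Thus $\F$ is taut.

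We claim that some exact $2$-form is positive on $T\F$. This is a standard argument; compare \cite{Su}. Given $z\in M_h$, drag $L$ along a path in the leaf through $z$. This gives a closed positive transversal through $z$ which is homotopic to $L$, and hence null-homologous. A tubular neighborhood of it is foliated by disks. Pull back a nonnegative bump $2$-form from the disk, and extend by zero. The result is exact, nonnegative on $T\F$, and positive on $T_z\F$. A finite sum of such forms is an exact form $d\zeta$ which is positive on $T\F$.

Let $T\F=\ker\alpha$, and let $\xi$ be a positive contact structure close enough to $T\F$ that $d\zeta|_\xi>0$. By (a) there is also a negative contact structure on which $d\zeta$ is positive. For small $\rho$,
$$\big(M_h\times[-\rho,\rho],\ d\zeta+d(\tau\alpha)\big),\qquad \tau\in[-\rho,\rho],$$
is then an exact symplectic manifold which weakly fills the disjoint union of the two. By (c) we can make both ends strongly convex and cap off the second. So $\xi$ is strongly fillable and has zero Giroux torsion. The same argument applies in every finite cover. If $\xi$ is close enough to $T\F$, it is universally tight by (a).

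Next we compute the self-linking number of $L$. Let $\Sigma$ be a page, made of a fiber $S\subset N_k$ and a radial annulus in $V$. For $\xi$ close to $T\F$, the two plane fields are homotopic through plane fields positively transverse to $L$. So the self-linking number is minus the Euler number of $T\F|_\Sigma$, relative to the radial direction along $L$.

The radial vector field of the meridian disks has no zeros in $V-L$. Hence this Euler number equals that of $T\F|_S$, relative to a vector field transverse to $\bdry N_k$. Projection along $X$ is an orientation-preserving isomorphism $T\F|_S\to TS$. Since $X$ is tangent to $\bdry N_k$, it takes that vector field to one transverse to $\bdry S$. The Euler number is therefore $\chi(S)$, and the self-linking number is $-\chi(S)$. By (d), $\xi$ is isotopic to $\xi_h$. This proves (1) and the last assertion of the theorem.

Finally, $\F$ has no invariant transverse measure, since the integral of $d\zeta$ against one would be both positive and zero. So $\F$ has no closed leaves. By Sacksteder's theorem \cite{Sa}, a $C^2$ foliation without holonomy has an invariant transverse measure, so $\F$ has nontrivial holonomy. Let $\beta$ be given by (b). The inequality there is $C^1$-open, so we may take $\beta$ smooth. Then $\alpha+\varepsilon\beta$ is a positive contact form for small $\varepsilon>0$, and (2) follows from (1).
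\end{proof}

\n{\bf Remark.} Vogel \cite{Vo} proved that, for most $C^2$ foliations, all nearby positive contact structures are isotopic to one another. Part (1) identifies this isotopy class for $\F$.

\subsection{An example}

In this subsection we prove Theorem~\ref{sharp}. The obstruction is a sphere of square zero in a cap, in the spirit of Wendl's planar torsion \cite{We}.

Let $\gamma_1,\gamma_2$ be separating curves which cobound a pair of pants with $\bdry S$, and which cut off subsurfaces $S_1,S_2$ of genera $g_1,g_2\geq1$. Let $\omega_i$ be the product of the positive twists about a chain of $2g_i$ curves in $S_i$. The chain relation says that $\omega_i^{4g_i+2}=R_{\gamma_i}$. Put
$$\psi=R_{\gamma_1}^2R_{\gamma_2}^2\,\omega_1^{4g_1+3}\omega_2^{4g_2+3},\qquad h=R_{\bdry S}\,\psi^{-1}.$$
Since $\psi$ fixes an essential arc in the pair of pants, $c(h)=1$.

\begin{proof}[Proof of Theorem~\ref{sharp}]
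Suppose $W$ is a weak filling of $\xi_h$. Let $\widehat S$ be $S$ capped off with a disk, and $\widehat N$ the mapping torus of $h$ on $\widehat S$. By \cite[Theorem~1.1]{El}, attaching a $2$-handle along the binding with the page framing gives a symplectic manifold $(W',\Omega)$ with boundary $\widehat N$, such that $\Omega$ is positive on the fibers. Let $\pi:Y\to D^2$ be the Lefschetz fibration with fiber $\widehat S$ given by the positive word for $\psi$. Its boundary is $-\widehat N$. Put $\widehat W=W'\cup Y$.

We first check that $\widehat W$ is symplectic. The characteristic polynomial of $\omega_i$ on $H_1(S_i)$ is $(t^{2g_i+1}+1)/(t+1)$, so $1$ is not an eigenvalue of $h$ on $H_1(S)$. Hence $H^2(\widehat N;\R)\cong\R$ is detected by the fiber. The Thurston-Gompf construction \cite[Section~10.2]{GS} gives a closed $2$-form on $Y$ which is positive on the fibers and standard near the critical points. Extend $\Omega$ a little way into $Y$. After scaling, the two forms differ by an exact form on this collar. Interpolate between them by cutting off a primitive with a function on the base. This preserves positivity on the fibers. Now add a large multiple of $\pi^*\nu$, where $\nu$ is a nonnegative $2$-form on $D^2$ which vanishes only near $\bdry D^2$, in the region where our form equals $\Omega$. The result is symplectic.

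The capping disk gives a section of $Y$. Together with the cocore of the $2$-handle it forms a sphere $E$. Since $h\psi=R_{\bdry S}$, we have $E\cdot E=-1$. The sphere $E$ and a regular fiber span a subspace of $H_2(\widehat W;\R)$ with $b^+=1$. The subword $\omega_1^{4g_1+3}$ gives a copy of the Milnor fiber of $x^2+y^{2g_1+1}+z^{4g_1+3}$, disjoint from both. This singularity is not simple and its link is a homology sphere, so its Milnor fiber has $b^+>0$. Thus $b^+(\widehat W)\geq2$.

The four vanishing cycles of $R_{\gamma_1}^2R_{\gamma_2}^2$ are disjoint, so we may place their critical points in one fiber. That fiber is a linear chain
$$\widehat S_1,\ C_1,\ C,\ C_2,\ \widehat S_2,$$
where $C_1,C,C_2$ are spheres of square $-2$. The section $E$ meets $C$ once. Blow down $E$, and then the image of $C$. The spheres $C_1,C_2$ become spheres of square $-1$ meeting transversely once. Smoothing their intersection gives an embedded sphere of square zero which meets $\widehat S_1$ once. It misses the blown-down point, so it lies in $\widehat W$.

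A closed $4$-manifold with $b^+>1$ which contains a rationally essential sphere of square zero has vanishing Seiberg-Witten invariants \cite{FS}. This contradicts Taubes' theorem \cite{Ta}. So $\xi_h$ is not weakly fillable. Perturbations of taut foliations are weakly fillable by \cite{ET,El}, and by \cite{Bo,KR3} in low regularity, so $\xi_h$ is not one.
\end{proof}

\subsection{Questions}

The genus hypothesis in Theorem~\ref{main} was used only to find the arcs $b,b'$. On the punctured torus the complement of a linked pair is a disk, and we have no way to cancel the errors made in smoothing.

\begin{q}
If $S$ is a punctured torus and $h$ is pseudo-Anosov with $c(h)=1$, is $\xi_h$ a perturbation of a $C^2$ taut foliation?
\end{q}

The monodromies in Theorem~\ref{sharp} are reducible. There are overtwisted pseudo-Anosov examples with $c(h)={1\over2}$ \cite{KR1}, and our methods say nothing about the values in between.

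\begin{q}
Are there pseudo-Anosov maps $h$, on surfaces with connected boundary, with $c(h)$ arbitrarily close to $1$ and $\xi_h$ not weakly fillable?
\end{q}

\end{document}
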